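\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}

\title{Integrability and non-integrability of the multi-peakons of a three-component Camassa-Holm system with cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Xia, Zhou and Qiao asked whether the $N$-peakon dynamics of their three-component Camassa-Holm (3CH) system is integrable under a Poisson structure. We construct a Poisson structure for it and prove that, for non-null matrix amplitudes, it is integrable if and only if $N\le2$ or all amplitudes have the same determinant. The negative part excludes every meromorphic Poisson structure, even if algebraic and logarithmic integrals are allowed. When the self-interaction term is removed, the dynamics becomes Liouville integrable and explicitly solvable for all $N$. Among the reductions, the weak $N$-peakons of the scalar cubic CH equation are shown to be non-integrable for $N\ge4$ and generic amplitudes.
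\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\begin{equation}
m_t-2mu_x-m_xu=0,\qquad m=u-u_{xx},
\end{equation}
owes much of its popularity to its peakons. They obey an integrable Hamiltonian system, which can be solved by continued fractions \cite{BSS}. For the cubic CH equation \cite{Fo,Fu,OR,Q}
\begin{equation}
m_t=\tfrac12[m(u^2-u_x^2)]_x,\qquad m=u-u_{xx},\label{mCH}
\end{equation}
there are two kinds of peakons. The weak peakons of \cite{GLOQ} have a self-interaction term in their velocities. The conservative peakons of Chang and Szmigielski lack this term, and they are explicitly solvable and Liouville integrable \cite{CS1,CS2}. Anco and Kraus \cite{AK} found one integral for the weak $N$-peakons, showed that it is a Hamiltonian for even $N$, and asked whether that system is Liouville integrable.

Multi-component versions of (\ref{mCH}) have been studied as well \cite{QSY,XQ}. Conservative peakons of two-component systems were solved in \cite{CHS,ACS}, and \cite{ACS} also gives their Poisson brackets. Clifford-algebra-valued extensions of the quadratic CH equation are the subject of the recent papers \cite{HNS,KS}. Xia, Zhou and Qiao \cite{XZQ} introduced the 3CH system
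\begin{equation}
m_t=\tfrac12[m(u^2-u_x^2)]_x+\tfrac14[m,[u,u_x]],\qquad m=u-u_{xx},\qquad u\in sl(2).\label{3CH}
\end{equation}
They gave its Lax pair, its Hamiltonian form and a dynamical system for its peakons
\[
u=\sum_{j=1}^Na_j(t)e^{-|x-q_j(t)|},\qquad a_j=\begin{pmatrix}p_j&r_j\\ s_j&-p_j\end{pmatrix},
\]
and left open whether the latter is integrable under some Poisson structure for $N\ge2$.

In this paper, we answer that question. Put $\langle A,B\rangle=\frac12\tr AB$, $a\times b=\frac12[a,b]$, and
\[
c_j=\langle a_j,a_j\rangle=p_j^2+r_js_j,\qquad L_j=\sum_{i<j}a_ie^{q_i-q_j},\qquad R_j=\sum_{k>j}a_ke^{q_j-q_k}.
\]
For $q_1<\dots<q_N$, the peakon system \cite[eq.~(31)]{XZQ} reads $\dot a_j=a_j\times(u\times u_x)$, $\dot q_j=\frac16c_j-\frac12(\langle u,u\rangle-\langle u_x,u_x\rangle)$, where $u=L_j+a_j+R_j$ and $u_x=R_j-L_j$. It is therefore the case $\kappa=\frac13$ of
\begin{equation}
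\left\{\begin{aligned}
\dot a_j&=a_j\times(2L_j\times R_j+L_j\times a_j+a_j\times R_j),\\
\dot q_j&=-\kappa c_j-2\langle L_j,R_j\rangle-\langle L_j,a_j\rangle-\langle a_j,R_j\rangle .
\end{aligned}\right.\label{sys}
\end{equation}
We call the case $\kappa=0$ conservative. The $c_j$ are constants of motion, and $\mathcal M_c$ denotes their common level set, of dimension $3N$.

\begin{theorem}
Let $c_1c_2\cdots c_N\neq0$.
\begin{enumerate}
\item[(i)] System (\ref{sys}) is Hamiltonian for the Poisson bracket (\ref{PB}) below.
\item[(ii)] For $\kappa=0$ it is Liouville integrable on $\mathcal M_c$ for every $N$, and its generic solution is given by (\ref{lin}) and (\ref{peel}).
\item[(iii)] For $\kappa\ne0$ it is Liouville integrable on $\mathcal M_c$ if $N\le2$ or $c_1=\dots=c_N$. In all other cases it is not integrable in the complex-analytic sense of section 4, whatever Poisson structure is used.
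\end{enumerate}
For odd $N$, the Hamiltonian form holds in a frame moving with constant speed.
\end{theorem}

Section 2 contains the Lax pair, the Poisson bracket and the commuting integrals of the peakon system. Section 3 gives the explicit solutions, and section 4 proves non-integrability. Section 5 treats the reductions, including the question of Anco and Kraus. Section 6 lists what remains open.

\section{Lax pair, Hamiltonian form and conservation laws}

We assume $c_1\cdots c_N\ne0$ and, since $N=1$ is trivial, $N\ge2$. Write $K=\lfloor N/2\rfloor$, $\alpha_i=e^{q_i-q_{i+1}}$, $\partial_j=\partial/\partial q_j$ and $\partial=\sum_j\partial_j$. For $a,b,d\in sl(2)$ we have $ab+ba=2\langle a,b\rangle I$, and hence
\begin{equation}
\begin{aligned}
a\times(b\times d)&=\langle a,b\rangle d-\langle a,d\rangle b,\\
abd+dba&=2\big(\langle a,b\rangle d-\langle a,d\rangle b+\langle b,d\rangle a\big).
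\end{aligned}\label{cl}
\end{equation}

\subsection*{Lax pair}

Let $g_j=a_je^{q_j}$, $h_j=a_je^{-q_j}$, $A_j=\sum_{i\le j}g_i$ and $B_j=\sum_{k>j}h_k$. By (\ref{cl}), the first equation of (\ref{sys}) is
\[
\dot a_j=2\langle a_j,L_j\rangle R_j-2\langle a_j,R_j\rangle L_j+c_j(R_j-L_j)-\langle a_j,R_j-L_j\rangle a_j,
\]
and the conservative system becomes
\begin{equation}
\dot g_j=-A_{j-1}B_{j-1}g_j-g_jB_jA_j,\qquad \dot h_j=B_{j-1}A_{j-1}h_j+h_jA_jB_j.\label{gh}
\end{equation}
As a matrix version of the transition matrices of \cite{CS1}, we introduce
\[
S_j=I_4+\lambda\Gamma_j,\quad \Gamma_j=\begin{pmatrix}0&g_j\\ h_j&0\end{pmatrix},\quad
W_j=\begin{pmatrix}\frac12\lambda^{-2}I-A_jB_j&\lambda^{-1}A_j\\ \lambda^{-1}B_j&-\frac12\lambda^{-2}I+B_jA_j\end{pmatrix}.
\]
Note that $\Gamma_j^2=c_jI_4$. In the equation
\begin{equation}
\dot S_j=W_{j-1}S_j-S_jW_j,\label{lax}
\end{equation}
the diagonal blocks hold identically and the off-diagonal blocks are (\ref{gh}). Thus (\ref{lax}) is a Lax pair for the conservative system.

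Let $T=S_1\cdots S_N$, and denote its first block row by $(P(z),\lambda Q(z))$, $z=\lambda^2$. Then
\begin{equation}
P(z)=I+zM(z)=I+\sum_{r=1}^Kz^r\sum_{i_1<k_1<\dots<i_r<k_r}g_{i_1}h_{k_1}\cdots g_{i_r}h_{k_r},\label{P}
\end{equation}
and $Q$ is a polynomial with $Q(0)=A_N$. From $\dot T=W_0T-TW_N$ and $A_0=B_N=0$ we get, for $\kappa=0$,
\begin{equation}
\dot P=0,\qquad \dot Q(z)=\frac{Q(z)-P(z)Q(0)}{z}.\label{lin}
\end{equation}

\subsection*{Hamiltonian form}

For a function $F$, let $\nabla_jF\in sl(2)$ be its gradient in $a_j$ with respect to $\langle\,,\rangle$. Put $J_jF=a_j\times\nabla_jF$ and $JF=\sum_jJ_jF$. We call $F$ \emph{invariant} if it is unchanged by simultaneous conjugation of the $a_j$; then $JF=0$. With
\[
\epsilon_{jk}=\sgn(k-j),\qquad \varrho\begin{pmatrix}x&y\\ y'&-x\end{pmatrix}=\begin{pmatrix}0&y\\ -y'&0\end{pmatrix},
\]
we define
\begin{equation}
\{F,G\}=\sum_{j,k}\epsilon_{jk}\big(\partial_jF\,\partial_kG+\langle J_jF,J_kG\rangle\big)+\langle JF,\varrho JG\rangle,\qquad X_G=\{\cdot,G\}.\label{PB}
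\end{equation}
The part in the positions is the constant bracket of \cite{CS2,AK}. The part in the amplitudes is an $r$-matrix bracket of the kind used for moduli of flat connections \cite{FR,AKM}. The bracket is skew-symmetric and the $c_j$ are Casimirs.

Let us check the Jacobi identity for the amplitude part. Write $(A,B,C)=\langle A,[B,C]\rangle$, which is a volume form on $sl(2)$. As for any bracket induced by a constant $r$-matrix through a Lie algebra action, the Jacobiator is a constant multiple of the Yang--Baxter expression. Here that expression is the sum over $i,j,k$ of
\[
\big(A,(\epsilon_{ij}+\varrho)B,(\epsilon_{ik}+\varrho)C\big)+\big(B,(\epsilon_{jk}+\varrho)C,(\epsilon_{ji}+\varrho)A\big)+\big(C,(\epsilon_{ki}+\varrho)A,(\epsilon_{kj}+\varrho)B\big),
\]
where $A=J_iF_1$, $B=J_jF_2$, $C=J_kF_3$. The terms linear in $\varrho$ cancel in pairs. The terms quadratic in $\varrho$ give $-(A,B,C)$, because $\varrho$ has eigenvalues $0,\pm1$. The terms without $\varrho$ give $(A,B,C)$ unless $i=j=k$. If $i=j=k$, then $A,B,C$ lie in the plane $a_j^\perp$, so $(A,B,C)=0$. Hence (\ref{PB}) is a Poisson bracket.

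The flow of $X_G$ is
\begin{equation}
\dot q_j=\sum_k\epsilon_{jk}\partial_kG,\qquad \dot a_j=\Omega_j\times a_j,\qquad \Omega_j=\sum_k\epsilon_{jk}J_kG+\varrho JG.\label{flow}
\end{equation}
Take the invariant function
\[
H=\sum_{i<l}\langle a_i,a_l\rangle e^{q_i-q_l}=\tfrac12\tr M(0).
\]
The pair $(i,l)$ contributes $e^{q_i-q_l}a_i\times a_l$ to $J_iH$ and $e^{q_i-q_l}\langle a_i,a_l\rangle$ to $\partial_iH$. It contributes the opposite quantities to $J_lH$ and $\partial_lH$. Moreover, $\epsilon_{ji}-\epsilon_{jl}$ equals $-2$ for $i<j<l$, equals $-1$ for $j\in\{i,l\}$, and vanishes otherwise. So $X_H$ is the conservative system.

The $\kappa$-term comes from a linear function of the positions, as in the scalar case \cite{AK}. Let $\ell_k=\kappa\sum_i(-1)^{i+k}\epsilon_{ik}c_i$ and $b_j=\sum_k\epsilon_{jk}\ell_k$. Then
\[
b_j-b_{j+1}=\ell_j+\ell_{j+1}=\kappa(c_{j+1}-c_j),\qquad b_1+b_N=\ell_N-\ell_1=2v-\kappa(c_1+c_N),
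\]
where $v=0$ for even $N$ and $v=\kappa\sum_i(-1)^{i+1}c_i$ for odd $N$. Thus $b_j=v-\kappa c_j$, and we obtain part (i) of the Theorem.

\begin{proposition}\label{ham}
In the variables $(q_j+vt,a_j)$, system (\ref{sys}) is Hamiltonian for the bracket (\ref{PB}), with Hamiltonian $H_\kappa=H+\sum_k\ell_kq_k$.
\end{proposition}

We also need the rank of the bracket. In (\ref{flow}), put
\[
\beta_j=\tfrac12\Big(\sum_{k>j}J_kG-\sum_{k\le j}J_kG+\varrho JG\Big).
\]
Then $\beta_{j-1}+\beta_j=\Omega_j$, and $\beta_{j-1}-\beta_j=J_jG$ anticommutes with $a_j$. Therefore
\begin{equation}
\dot a_j=\beta_{j-1}a_j-a_j\beta_j,\qquad \dot\Pi=\beta_0\Pi-\Pi\beta_N,\qquad \Pi:=a_1a_2\cdots a_N.\label{Pi}
\end{equation}
If $JG=0$, then $\beta_0=\beta_N=0$. So \emph{the entries of $\Pi$ commute with all invariant functions}.

Now suppose that all $\dot a_j$ vanish at a point where $\Pi_{22}\ne0$, and write $JG=\left(\begin{smallmatrix}x&y\\ y'&-x\end{smallmatrix}\right)$. The entries $22$, $12$, $21$ of $\beta_0\Pi=\Pi\beta_N$ give in turn $x=0$, $y=0$, $y'=0$. Then $\beta_0=0$, all $\beta_j$ vanish by (\ref{Pi}), and so all $J_jG$ vanish. Thus the amplitude part of (\ref{PB}) is generically nondegenerate on $\mathcal M_c$. The matrix $(\epsilon_{jk})$ has rank $2K$. Hence the generic rank is $3N$ for even $N$. For odd $N$ it is $3N-1$, and
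\[
\nu=q_1-q_2+\dots+(-1)^{N+1}q_N
\]
is a Casimir. Liouville integrability therefore requires $3K$ independent commuting integrals for $N=2K$, and $3K+2$ for $N=2K+1$.

\subsection*{Conservation laws}

We first show that the spectral invariants of $P$ commute. For $A\in gl(2)$ write $\bar A=(\tr A)I-A$ and $\hat A=\diag(A,-\bar A)$. Put $D_jF=(\partial_jF)I+J_jF$. For invariant functions, $\{F,G\}=\sum\epsilon_{jk}\langle D_jF,D_kG\rangle$. The derivation $F\mapsto\langle A,D_jF\rangle$ sends $q_j$ to $\frac12\tr A$ and $a_j$ to $\frac12[A,a_j]$. Hence it sends $S_j$ to $\frac12[\hat A,S_j]$.

Let $F$ be $\tr P(\lambda^2)$ or $\det P(\lambda^2)$, with $\lambda$ generic. Then $dF=\tr(\Phi\,dT)$, where $\Phi=\diag(\phi,0)$ and $\phi=I$ or $\bar P$, respectively. Set $Y_j=S_{j+1}\cdots S_N\Phi S_1\cdots S_j$. We find
\[
D_jF=y_{j-1}-y_j,\qquad y_j=Y_j^{11}-\overline{Y_j^{22}},\qquad y_0=y_N=\phi P.
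\]
The anti-automorphism $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)^*=\left(\begin{smallmatrix}\bar D&\bar B\\ \bar C&\bar A\end{smallmatrix}\right)$ maps $S_j$ to $(1-\lambda^2c_j)S_j^{-1}$. So $Z_j=Y_j-Y_j^*$ satisfies $S_jZ_j=Z_{j-1}S_j$, as $Y_j$ does.

Write $\Delta Z_j=Z_j-Z_{j-1}$ and $Z_j^\circ=\frac12(Z_j+Z_{j-1})$. The matrix $\Gamma_jZ_{j-1}+Z_{j-1}\Gamma_j$ commutes with $S_j$, so $\Delta Z_j$ anticommutes with $\Gamma_j$. It follows that $\Delta Z_j=\lambda[Z_j^\circ,\Gamma_j]$. Splitting $Z_j$ into its block diagonal part $E_j=\hat y_j$ and its off-diagonal part $O_j$, we get
\[
\Delta E_j=\lambda[O_j^\circ,\Gamma_j],\qquad \Delta O_j=\lambda[E_j^\circ,\Gamma_j].
\]
Let $F'$ be a second such function, with parameter $\lambda'$, and put
\[
U=\sum_j\tr\big([O_j^\circ,\Gamma_j]E_j'^{\circ}\big),\qquad U'=\sum_j\tr\big([O_j'^{\circ},\Gamma_j]E_j^\circ\big).
\]
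Since $y_0=y_N$, we have $\{F,F'\}=-2\sum_j\langle\Delta y_j,y_j'^{\circ}\rangle=-\frac12\lambda U$. On the other hand,
\[
\lambda U+\lambda'U'=\sum_j\Delta\tr(E_jE_j')=0,\qquad \lambda U'+\lambda'U=-\sum_j\Delta\tr(O_jO_j')=0.
\]
The first sum vanishes because $E_0=E_N$ and $E_0'=E_N'$. The second vanishes because $O_0,O_0'$ are block lower triangular and $O_N,O_N'$ are block upper triangular. So $U=0$ for $\lambda^2\ne\lambda'^2$, and $\{F,F'\}=0$. Thus the $K$ coefficients of $\tr M(z)$ and the $2K-1$ coefficients of $\det M(z)$ are in involution.

Next we prove independence. The coefficients of $M$ are polynomials in the $\alpha_i$ and $a_j$, so we may work over $\mathbb C$ and allow $\alpha_i=0$. At $\alpha_2=\alpha_4=\dots=0$, formula (\ref{P}) becomes
\[
P(z)=(I+zC_1)\cdots(I+zC_K),\qquad C_k=\alpha_{2k-1}a_{2k-1}a_{2k}.
\]
If $a,a'$ are non-proportional and move on their quadrics, then $a^{-1}d(aa')a'^{-1}$ fills $a^\perp+a'^\perp=sl(2)$. Hence each $C_k$ fills a dense subset of $gl(2)$. At distinct scalar matrices $C_k=x_kI$, the map $(C_k)\mapsto P$ has the invertible differential $\sum_kz\,dC_k\prod_{l\ne k}(1+zx_l)$. So the $4K$ scalar coefficients of $M$ are independent.

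Matrices $M$ with $M_{22}=0$ show that $\tr M$ and $\det M$ can be arbitrary polynomials of degrees $K-1$ and $2K-2$. Their $3K-1$ coefficients are therefore independent. For odd $N$ we may add $\tr\Pi$, since on the above locus it depends on $a_N$ while $P$ does not. We may then add $\Pi_{12}$, the only function so far that is not invariant. For odd $N$ we finally add $\nu$, the only one not annihilated by $\partial$. By (\ref{Pi}), all these functions commute.

If $c_1=\dots=c_N$, then $H_\kappa=H$ for odd $N$, and $H_\kappa=H+\kappa c_1\nu$ for even $N$. In the latter case $\nu$ is a function of the top coefficient $e^{2\nu}c_1\cdots c_N$ of $\det M$. For $N=2$ and any $c$, the functions $H_\kappa$, $\tr\Pi$, $\Pi_{12}$ are independent, and they commute by (\ref{Pi}). We have proved the following.

\begin{proposition}\label{liou}
If $\kappa=0$ or $c_1=\dots=c_N$, then $H_\kappa$ is Liouville integrable on $\mathcal M_c$ for every $N$. The integrals are $\Pi_{12}$ and the coefficients of $\tr M(z)$ and $\det M(z)$, together with $\tr\Pi$ and $\nu$ when $N$ is odd. For $N=2$, $H_\kappa$ is Liouville integrable for all $\kappa$ and $c$.
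\end{proposition}

\section{Peakon solutions}

For $N=2$, both amplitudes rotate about the constant matrix $a_1\times a_2$, and $\dot\alpha_1=\kappa(c_2-c_1)\alpha_1$. With $\theta(t)=\alpha_1(0)\int_0^te^{\kappa(c_2-c_1)t'}dt'$, the general solution of (\ref{sys}) is
\[
a_j(t)=e^{-\theta(t)\,a_1\times a_2}a_j(0),\qquad q_j(t)=q_j(0)-\kappa c_jt-\langle a_1,a_2\rangle\theta(t).
\]

Now let $\kappa=0$ and let $N$ be arbitrary. Equation (\ref{lin}) is a linear system with constant coefficients for the coefficients of $Q$, so these are exponential polynomials in $t$. Let $(P_j,\lambda Q_j)$ be the first block row of $S_1\cdots S_j$. Then $P_j=P_{j-1}+zQ_{j-1}h_j$ and $Q_j=Q_{j-1}+P_{j-1}g_j$. Since $h_jg_j=c_jI$, we have $Q_j=P_jg_j$ at $z=1/c_j$. Starting from $(P_N,Q_N)=(P,Q)$, we recover the peakons one by one:
\begin{equation}
\begin{gathered}
g_j=P_j(1/c_j)^{-1}Q_j(1/c_j),\qquad h_j=c_jg_j^{-1},\qquad e^{2q_j}=\frac{\langle g_j,g_j\rangle}{c_j},\qquad a_j=e^{-q_j}g_j,\\
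P_{j-1}=\frac{P_j-zQ_jh_j}{1-c_jz},\qquad Q_{j-1}=\frac{Q_j-P_jg_j}{1-c_jz}.
\end{gathered}\label{peel}
\end{equation}
This requires $\det P_j(1/c_j)\ne0$ at $t=0$ for all $j$. The condition holds for generic data, because $P_j=I$ when all $\alpha_i$ vanish.

\begin{proposition}\label{sol}
For $\kappa=0$ and generic initial data, the solution of (\ref{sys}) is given by (\ref{lin}) and (\ref{peel}). In particular, $g_j$ and $e^{2q_j}$ are meromorphic on the whole complex $t$-plane.
\end{proposition}

For $c_1=\dots=c_N$, the shift $q_j\mapsto q_j-\kappa c_1t$ gives the solutions for any $\kappa$. Part (ii) of the Theorem and the positive half of part (iii) are now proved.

\section{Non-integrability for three or more peakons}

From now on $\mathcal M_c$ is the complex manifold with coordinates $e^{q_j}\in\mathbb C^*$ and $a_j\in sl(2,\mathbb C)$, $\langle a_j,a_j\rangle=c_j$. We use a multivalued form of Bogoyavlenskij's definition \cite{Bo}.

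A holomorphic vector field $X$ on a connected $d$-dimensional manifold is \emph{integrable} if there are commuting vector fields $X_1=X,X_2,\dots,X_p$ with common first integrals $F_1,\dots,F_{d-p}$, both families being generically independent. They need only be meromorphic on a Galois covering of the complement of a proper analytic subset $\Sigma$, whose deck group has a solvable subgroup of finite index.

This allows functions meromorphic in $(q,a)$, as well as algebraic functions, logarithms and complex powers of polynomials in $(e^q,a)$. Liouville integrability for any Poisson structure, with all data in this class, implies integrability: take for the $X_i$ Hamiltonian fields of the integrals. In Proposition \ref{liou} with odd $N$, one returns to the fixed frame by dropping the integral $\nu$ and adding the field $\partial$.

Obstructions coming from loops in complex time go back to Ziglin \cite{Zi}; see \cite{AZ,Ya} for the non-Hamiltonian and the nearly integrable settings. We combine this idea with Ghys's estimate for iterated commutators \cite{Gh}. The combination handles multivalued integrals and needs no assumption on how the integrals depend on a parameter.

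\subsection*{An obstruction to integrability}

For a triple $\mathbf f=(f_1,f_2,f_3)$ in a group, let $\mathbf f^m=(f_1^m,f_2^m,f_3^m)$. Let $\mathbf f^{(n)}$ be the result of applying the operation $\mathbf f\mapsto([f_1,f_2],[f_1,f_3],[f_2,f_3])$ $n$ times. We call $\mathbf f$ \emph{persistent} if none of the triples $((\mathbf f^{(n)})^m)^{(l)}$, with $n,l\ge0$ and $m\ge1$, is trivial. A triple whose image under a homomorphism is persistent is itself persistent.

Let $X^\delta$ be a vector field on a manifold $\overline{\mathcal M}$, holomorphic jointly in the point and in $\delta$ near $0$. Let $\mathcal M\subset\overline{\mathcal M}$ be the complement of a proper analytic subset that is invariant under every $X^\delta$. Fix $x_0\in\overline{\mathcal M}$. Suppose that the solution of $X^0$ through $x_0$ continues along a loop in the $t$-plane based at $0$. Continuing the nearby solutions of $X^\delta$ along that loop gives a \emph{time map}, holomorphic near $(x_0,0)$. The germs of time maps that equal the identity at $\delta=0$ form a group $\mathcal G$.

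\begin{lemma}\label{obs}
If $\mathcal G$ contains a persistent triple, then $X^\delta$ is not integrable on $\mathcal M$ for any small $\delta$ outside a countable set.
\end{lemma}

\begin{proof}
Let $\mathbf f$ be the triple. Choose coordinates at $x_0$ such that, for $|\delta|<\delta_0$, its members are defined on the ball $\mathbb B_2$ and are within $\varepsilon_0$ of the identity. We can make $\varepsilon_0$ as small as we wish by decreasing $\delta_0$.

By Cauchy's inequalities there is a constant $C_0$ with the following property (cf.\ \cite{Gh}). If two maps are within $\varepsilon\le\rho'/C_0$ of the identity on $\mathbb B_\rho$, then their commutator is defined on $\mathbb B_{\rho-\rho'}$ and is within $C_0\varepsilon^2/\rho'$ of the identity there. By induction, for small $\varepsilon_0$ the triple $\mathbf f^{(n)}$ is defined on $\mathbb B_{1+2^{-n}}$ and is within $4^{-n}\varepsilon_0$ of the identity.

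For fixed $m,l$ and large $n$, the triple $((\mathbf f^{(n)})^m)^{(l)}$ is thus holomorphic on $\mathbb B_{1/2}\times\{|\delta|<\delta_0\}$. By persistence, it is trivial only for a discrete set of $\delta$. Fix $\delta$ outside the countable union of these sets, and suppose that $X^\delta$ is integrable.

Let the deck group have a normal solvable subgroup of index $m$ and derived length $l$. Choose $x\in\mathbb B_{1/2}\cap(\mathcal M\setminus\Sigma)$ at which some branch of $(X_i,F_k)$ is holomorphic and independent. On a small ball $\mathcal U$ around $x$ there are coordinates $(\theta,F)$ in which this branch has $X_i=\partial/\partial\theta_i$.

Let $f$ be a member of $\mathbf f^{(n)}$, with $n$ large. The solution through $x$ meets $\Sigma$ at isolated times, so we may deform the loop of $f$ to avoid them. Lifting the resulting trajectory permutes the sheets over $\mathcal U$ by an element of the monodromy group of the covering, which is isomorphic to the deck group. The flow preserves the $X_i$ and the $F_k$. Hence $f$ permutes their branches by that element. This holds near $x$, and by the identity theorem it holds on a fixed smaller ball independent of $n$.

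For large $n$, all words of bounded length in $\mathbf f^{(n)}$ are close to the identity, and they permute the branches by the corresponding words in the monodromy group. So the members of $((\mathbf f^{(n)})^m)^{(l)}$ preserve every branch. Near $x$ they therefore have the form $(\theta,F)\mapsto(\theta+\psi(F),F)$, and such maps commute. Thus $((\mathbf f^{(n)})^m)^{(l+1)}$ is trivial near $x$, and hence on $\mathbb B_{1/2}$. This contradicts the choice of $\delta$.
\end{proof}

If $f=\id+\delta^aZ+O(\delta^{a+1})$ with $a\ge1$ and $Z\ne0$, we call $Z$ the \emph{leading field} of $f$. The leading field of $f^m$ is $mZ$. The leading field of a commutator is, up to sign, the Lie bracket of the leading fields, provided that this bracket is nonzero.

\begin{lemma}\label{crit}
Suppose that holomorphic functions of some variables $(\mathbf u,\zeta)$, with $\zeta$ near $0$, have the Poisson bracket
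\begin{equation}
\{F,G\}=(\mathcal DF)\,\zeta G_\zeta-\zeta F_\zeta\,(\mathcal DG),\label{zb}
\end{equation}
where $\mathcal D$ is a vector field in $\mathbf u$. Let $F=F_0(\mathbf u)+O(\zeta)$ and $G=\zeta G_1(\mathbf u)+O(\zeta^2)$, with $\mathcal D^2F_0\not\equiv0$ and $G_1\not\equiv0$. If a group of germs as above has constant multiples of $X_F$ and $X_G$ among its leading fields, then it contains a persistent triple.
\end{lemma}

\begin{proof}
Put $\rho=\mathcal DF_0$. The functions $G$, $\{F,G\}$, $\{F,\{F,G\}\}$ have lowest terms $\zeta^aE\rho^i$, $i=0,1,2$, with $a=1$ and $E=G_1$. For any $a\ge1$ and $E(\mathbf u)\not\equiv0$,
\[
\{\zeta^aE\rho^i,\zeta^aE\rho^k\}=a(i-k)\,\zeta^{2a}E^2(\mathcal D\rho)\,\rho^{i+k-1}.
\]
So the three pairwise brackets of such a triple of functions form, up to nonzero constants, another triple of the same kind. Their Hamiltonian fields are nonzero, because their own brackets are nonzero. Taking powers of germs only rescales the leading fields. Hence the triple of germs corresponding to $G$, $\{F,G\}$, $\{F,\{F,G\}\}$ is persistent.
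\end{proof}

\subsection*{Reduction to three peakons}

Let $\kappa\ne0$ and $N\ge3$, and suppose that the $c_j$ are not all equal. System (\ref{sys}) has the symmetry $(q_j,a_j,t)\mapsto(-q_{N+1-j},a_{N+1-j},-t)$. So we may assume that $c_{j+1}\ne c_{j+2}$ for some $j\ge1$.

In the coordinates $(e^{q_1},\alpha_i,a_i)$ the vector field is polynomial. It therefore extends to the manifold $\overline{\mathcal M}_c$ on which $\alpha_i=0$ is allowed. Substitute $\alpha_j\to\alpha_j/\delta$ and $t\to\delta t$. The right-hand sides of (\ref{sys}) have degree at most one in $\alpha_j$, so we obtain a polynomial family
\[
X^\delta=X^\delta_{\rm con}+\delta V,\qquad V=-\kappa\sum_ic_i\partial_i .
\]
For every $\delta\ne0$, $X^\delta$ is equivalent to (\ref{sys}) \emph{on the same level} $\mathcal M_c$, and $X^\delta_{\rm con}$ is equivalent to the conservative system. By Lemma \ref{obs}, it suffices to find a persistent triple.

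By Proposition \ref{sol}, continuation of a generic conservative solution along a loop can only change the signs of the pairs $(e^{q_i},a_i)$. So along any loop traversed twice, the time map of $X^\delta_{\rm con}$ is the identity. By continuity this also holds for non-generic data and for $\delta=0$. Let $\varphi_t$ be the flow of $X^0$. By the first variation formula, the time map of $X^\delta$ along such a doubled loop $\gamma$ is
\begin{equation}
\id+\delta\oint_\gamma\varphi_t^*V\,dt+O(\delta^2).\label{mel}
\end{equation}

We choose $x_0$ on the invariant submanifold where $\alpha_i=0$ for all $i\ne j,j+1$. There the peakons $j,j+1,j+2$ obey the three-peakon system modulo translations, and the other amplitudes are constant. Restriction and projection of time maps are homomorphisms. So it is enough to treat $N=3$, $j=1$, $c_2\ne c_3$, provided that we detect persistence on translation-invariant functions.

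\subsection*{The three-peakon computation}

Up to a translation, the substitution is $g_1\to g_1/\delta$, and it preserves the bracket. Hence $X^0$ is Hamiltonian, with Hamiltonian $\frac12\tr M$, where now
\[
M=g_1(h_2+h_3).
\]
Letting $\delta\to0$ in the results of section 2, we see that $M$ and $g_1h_2g_3$ are constant, that $\dot g_1=-Mg_1$, and that the eigenvalues $\mu_1,\mu_2$ of $M$ Poisson commute. Define the traceless matrices
\[
s=c_3(h_2+h_3)^{-1}=c_3M^{-1}g_1,\qquad w=g_3-s=M^{-1}g_1h_2g_3.
\]
Then $\dot w=0$, $\dot s=-Ms$, and
\begin{equation}
g_1=Ms/c_3,\qquad g_3=w+s,\qquad h_2=c_3(s^{-1}-g_3^{-1})=c_3s^{-1}wg_3^{-1}.\label{inv}
\end{equation}
Since $\tr s=\tr Ms=0$, in an eigenbasis of $M$ we have
\[
M=\begin{pmatrix}\mu_1&0\\0&\mu_2\end{pmatrix},\qquad s=\begin{pmatrix}0&s_{12}\\ s_{21}&0\end{pmatrix},\qquad w=\begin{pmatrix}w_{11}&w_{12}\\ w_{21}&-w_{11}\end{pmatrix}.
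\]
By (\ref{inv}), all generic values of these entries occur. We take $\mu_1\mu_2(\mu_1^2-\mu_2^2)\ne0$, and we take $\langle w,w\rangle$ and all the named entries to be nonzero. Then
\begin{equation}
c_3e^{2q_3}=\langle w,w\rangle\,\tau,\qquad \tau=1+\sigma_1+\sigma_2+\chi\sigma_1\sigma_2,\label{tau}
\end{equation}
where
\[
\sigma_1=\frac{s_{12}w_{21}}{\langle w,w\rangle},\qquad \sigma_2=\frac{s_{21}w_{12}}{\langle w,w\rangle},\qquad \chi=\frac{\langle w,w\rangle}{w_{12}w_{21}}\ne1,\qquad \dot\sigma_k=-\mu_k\sigma_k.
\]
The five functions $\mu_k,\sigma_k,\chi$ are independent, and they are unchanged by conjugations and translations. By (\ref{inv}), the solution continues along every path that avoids the zeros of $\tau$.

Let us compute the brackets we need. The function
\[
C=\frac{(\tr\Pi)^2}{\det\Pi}=\frac{(\tr Mw)^2}{\det Mw}=-\frac{(\mu_1-\mu_2)^2}{\mu_1\mu_2}\Big(1-\frac1\chi\Big)
\]
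commutes with all invariant functions. So $\chi$ is a function of $\mu_1,\mu_2,C$, and $\{\mu_k,\chi\}=0$. From $\partial_3M=-Msg_3^{-1}$ we get
\[
\{\mu_k,q_3\}=-\partial_3\mu_k=(Msg_3^{-1})_{kk}=\mu_k\sigma_k\tau_{\sigma_k}/\tau.
\]
Comparison with (\ref{tau}) gives $e_0\tau+e_1\sigma_1\tau_{\sigma_1}+e_2\sigma_2\tau_{\sigma_2}=0$, where
\[
e_0=\{\mu_k,\log\langle w,w\rangle\},\qquad e_l=\{\mu_k,\log\sigma_l\}-2\mu_k\delta_{kl}\quad(l=1,2).
\]
By the Jacobi identity, $e_0,e_1,e_2$ are constants of motion. The functions $1,\sigma_1,\sigma_2,\sigma_1\sigma_2$ of $t$ are linearly independent, so $e_0=e_1=e_2=0$. Thus
\begin{equation}
\{\mu_k,\log\sigma_l\}=2\mu_k\delta_{kl}.\label{ms}
\end{equation}
Put $r=\mu_2/\mu_1$, $t_*=\mu_1^{-1}\log(-\sigma_1)$ and $\zeta=\sigma_2e^{-\mu_2t_*}$. By (\ref{ms}), functions of $\mathbf u=(\mu_1,\mu_2,C)$ and $\zeta$ have the bracket (\ref{zb}), with
\[
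\mathcal D=2\mu_2(\partial_{\mu_2}-\partial_{\mu_1}).
\]

Choose $x_0$ with $\tau\ne0$ and with $\zeta$ small and nonzero. Along the solution,
\[
\tau(t_*+t)=1-e^{-\mu_1t}+\zeta e^{-\mu_2t}(1-\chi e^{-\mu_1t}).
\]
So $\tau$ has simple zeros
\begin{equation}
t_n=t_*+\frac{2\pi in}{\mu_1}+\frac{\chi-1}{\mu_1}e^{-2\pi inr}\zeta+O(\zeta^2),\qquad n=0,\pm1.\label{tn}
\end{equation}
We regard the $t_n$ as functions of the initial point. Each $t_n-t_*$ is holomorphic in $(\mathbf u,\zeta)$ near $\zeta=0$.

Let $f_n$ be the time map along a loop that encircles $t_n$ only, traversed twice. Since $X_{q_3}=\partial_1+\partial_2$, we have
\[
V=\kappa(c_3-c_2)X_{q_3}-\kappa(c_1-c_2)\partial_1-\kappa c_3\partial .
\]
Here $\varphi_t^*\partial=\partial$. Also $\varphi_t^*\partial_1=\partial_1-tX^0$, because $[\partial_1,X^0]=X^0$. Neither of these terms contributes to (\ref{mel}). Further, $\varphi_t^*X_{q_3}=X_{q_3\circ\varphi_t}$. By (\ref{tau}), the differential of $q_3\circ\varphi_t$ in the initial data has residue $-\frac12dt_n$ at $t=t_n$. Therefore
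\[
f_n=\id-2\pi i\kappa(c_3-c_2)\,\delta\,X_{t_n}+O(\delta^2).
\]
The leading fields of $f_1f_0^{-1}$ and $f_1f_0^{-2}f_{-1}$ are thus nonzero constant multiples of $X_F$ and $X_G$, where by (\ref{tn})
\begin{align*}
F&=t_1-t_0=\frac{2\pi i}{\mu_1}+O(\zeta),\\
G&=t_1-2t_0+t_{-1}=\frac{2(\chi-1)(\cos2\pi r-1)}{\mu_1}\,\zeta+O(\zeta^2).
\end{align*}
Since $\mathcal D^2(1/\mu_1)=4\mu_2(\mu_1+2\mu_2)/\mu_1^3\not\equiv0$, Lemma \ref{crit} yields a persistent triple.

Adding a constant multiple of $\partial$ to (\ref{sys}) does not change (\ref{mel}). The argument is also unchanged if the $c_i$ are treated as coordinates, since time maps restrict to each level. This gives the following result, which completes the proof of the Theorem.

\begin{proposition}\label{non}
Let $\kappa\ne0$ and $N\ge3$. If the $c_j$ are nonzero and not all equal, then (\ref{sys}) is not integrable on $\mathcal M_c$ in any uniformly moving frame. Nor is it integrable on the full $4N$-dimensional phase space.
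\end{proposition}

\section{Reductions and their integrability}

The proof above needs $\chi\ne1$, which means that $a_1,a_2,a_3$ span $sl(2)$. The reductions of (\ref{3CH}) therefore need a separate discussion. Let $\kappa\ne0$.

\subsection*{Example 1.~~Weak peakons of the cubic CH equation}

For $r_j=s_j=0$, the $p_j\neq0$ are constant and $c_j=p_j^2$. System (\ref{sys}) with $\kappa=\frac13$ then describes the weak peakons of (\ref{mCH}). The integral $H_\kappa$ of \cite{AK} makes it integrable for $N=2$. For $N=3$ one adds the field $\partial$, which annihilates $H_\kappa$.

Let $N=4$. Substitute $(\alpha_1,\alpha_2,\alpha_3)\to(\alpha_1/\delta,\delta\alpha_2,\alpha_3/\delta)$ and $t\to\delta t$. Every product of consecutive $\alpha_i$ is $O(\delta^{-1})$, so we again obtain a polynomial family $X^\delta_{\rm con}+\delta V$. Put
\[
\xi=p_1p_2\alpha_1,\qquad \eta=p_3p_4\alpha_3,\qquad \omega=p_1p_4\alpha_1\alpha_2\alpha_3.
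\]
At $\delta=0$ these satisfy
\[
\dot\xi=\xi\omega,\qquad \dot\eta=-\eta\omega,\qquad \dot\omega=(\eta-\xi)\omega.
\]
The field $X^\delta_{\rm con}$ preserves $k=\log\xi\eta$ and the rescaled Hamiltonian $h=\xi+\eta+\omega+O(\delta)$. Define $\mu_1,\mu_2$ by $\mu_1+\mu_2=h$ and $\mu_1\mu_2=e^k$, and put $b=c_2+c_4-c_1-c_3$. With $\xi$ as the independent variable, $X^\delta$ gives
\begin{equation}
\begin{aligned}
\frac{dt}{d\xi}&=-\frac1{(\xi-\mu_1)(\xi-\mu_2)}+O(\delta),\\
\frac{dh}{d\xi}&=-\delta\kappa\,\frac{(c_2-c_4)\xi+(c_1-c_3)e^k/\xi+(c_4-c_1)h}{(\xi-\mu_1)(\xi-\mu_2)}+O(\delta^2),\\
\frac{dk}{d\xi}&=-\frac{\delta\kappa b}{(\xi-\mu_1)(\xi-\mu_2)}+O(\delta^2).
\end{aligned}\label{xi}
\end{equation}
Choose a base point with $h\ne0$, with $\zeta=e^k$ small, and with $\xi\notin\{0,\mu_1,\mu_2\}$. Let $\mu_1$ be the root close to $h$, and set
\[
\Theta=\frac1{\mu_1-\mu_2}=(h^2-4\zeta)^{-1/2}=\frac1h+\frac{2\zeta}{h^3}+O(\zeta^2).
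\]
Let $\gamma_0$ and $\gamma_1$ be loops in the $\xi$-plane around $0$ and $\mu_1$. Taking residues in (\ref{xi}), we find that their monodromy maps on $(h,k)$ are $\id+\delta Z_i+O(\delta^2)$, where
\[
Z_0=-2\pi i\kappa(c_1-c_3)\partial_h,\qquad Z_1=-2\pi i\kappa\big[(\tfrac12bh\Theta+\mathrm{const})\partial_h+b\Theta\partial_k\big].
\]
Give the $(h,k)$-plane the bracket (\ref{zb}) with $\mathcal D=\partial_h$. Then $\partial_h=X_k$. Since $(h\Theta)_h=-2\Theta_k$, we also have $[\partial_h,Z_1]=2\pi i\kappa bX_\Theta$.

At $\delta=0$, the loops $\gamma_0$ and $[\gamma_0,\gamma_1]$ have zero period of $dt$, so they come from loops in the $t$-plane. Traversed twice, they define elements of $\mathcal G$. Time maps act on the local space of orbits modulo translations, which has coordinates $(h,k)$, and this action is the monodromy of (\ref{xi}).

Suppose that $c_1\ne c_3$ and $b\ne0$. Then the image of $\mathcal G$ has leading fields proportional to $X_k$ and $X_\Theta$. Taking commutators, it also has one proportional to $X_G$, where
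\[
G=\{\Theta,\{\Theta,k\}\}=\{\Theta,\Theta_h\}=2\zeta h^{-6}+O(\zeta^2).
\]
Lemma \ref{crit} applies with $F=\Theta$, and Lemma \ref{obs} gives non-integrability. For $N>4$ we apply the same substitution to four consecutive peakons and set the other $\alpha_i$ to zero, as in section 4. We arrive at the following answer to the question of \cite{AK}, in the complex-analytic setting.

\begin{proposition}\label{scal}
The weak $N$-peakon system of (\ref{mCH}) is integrable for $N\le3$. For $N\ge4$ it is not integrable whenever, for some $j$,
\begin{equation}
c_j\ne c_{j+2},\qquad c_j+c_{j+2}\ne c_{j+1}+c_{j+3}.\label{gen}
\end{equation}
\end{proposition}

\subsection*{Example 2.~~The two-component systems of \cite{XQ} and \cite{QSY}}

For $p_j=0$, write $r_j=\sqrt{c_j}\,e^{\phi_j}$ and $s_j=\sqrt{c_j}\,e^{-\phi_j}$. Adding the term $-\kappa c_jg_j$ to the first equation of (\ref{gh}) and reading off its two entries, we see that $q+\phi$ and $q-\phi$ each satisfy the system of Example 1. For conservative peakons, the complex form of this splitting appears in \cite{ACS}. The reduction $r_j=s_j$ is conjugate to this one over $\mathbb C$.

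Both systems are therefore integrable for $N\le3$, with logarithms allowed in the integrals. For $N\ge4$ and under (\ref{gen}), they are not integrable, because their time maps restrict to those of Example 1 on $\phi=0$.

\subsection*{Example 3.~~The perturbed cubic CH equation of \cite{XZQ}}

For $r_j=0$, the positions obey the system of Example 1. The equations for $\phi_j=s_j/p_j$ are exactly its variational equations. If the scalar system is integrable, so is this one: use the complete and vertical lifts of the $X_i$, and the integrals $F_k$ and $dF_k(\phi)$. So this reduction is integrable for $N\le3$. Restriction to $\phi=0$ shows that it is not integrable for $N\ge4$ under (\ref{gen}).

\section{Conclusions and discussions}

For non-null amplitudes, the $N$-peakon system of \cite{XZQ} is integrable exactly when $N\le2$ or all $c_j$ coincide. The obstruction is the self-interaction term $-\frac13c_j$, since without it the system is Liouville integrable and explicitly solvable for every $N$. Integrability is lost at three peakons for the full system, and at four peakons for its one- and two-component reductions.

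Our negative results are complex-analytic. They do not exclude integrals that are defined only on the real sector $q_1<\dots<q_N$. We have not classified the levels on which some $c_j$ vanishes, nor the levels of the reductions on which (\ref{gen}) fails for all $j$. The continuation of solutions through collisions is not addressed here.

\end{document}
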